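\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Bc}{{\mathcal B}}
\newcommand{\Cc}{{\mathcal C}}
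\newcommand{\Dc}{{\mathcal D}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Jc}{{\mathcal J}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Qc}{{\mathcal Q}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}

\title[Embeddings into simple AF-algebras]{Embeddings into simple AF-algebras\\ for unimodular groups and for connected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip5pt

\begin{abstract}
We investigate the second countable locally compact groups $G$ whose $C^*$-algebras embed into simple, possibly nonunital, AF-algebras.
We prove that $C^*(G)$ has such an embedding, compatible with the Plancherel weight, if and only if $G$ is amenable and unimodular.
This carries the solution of Rosenberg's quasi-diagonality conjecture from discrete groups to all unimodular groups.
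For connected $G$, an embedding into a simple AF-algebra exists if and only if the closed points of $\Prim(G)$ are dense.
Both results come from a characterization of the subalgebras of simple AF-algebras that satisfy the UCT.
We also construct a $C^*$-algebra that is not AF-embeddable although all its primitive quotients are, which answers a question of I.~and D.~Belti\c t\u a.
\end{abstract}

\maketitle

\section{Introduction}

Rosenberg's conjecture, that the $C^*$-algebras of amenable discrete groups are quasi-diagonal, was proved in \cite{TWW17}, after the elementary amenable case had been treated in \cite{ORS15}.
Schafhauser \cite{Sch20} then showed that, for countable groups, these algebras embed into the universal UHF-algebra.

For locally compact groups the statement fails, already for the $ax+b$-group, and the problem of finding its correct scope is raised in \cite{BB18}.
Two methods have been applied to this problem.
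The first is Gabe's theorem \cite{Ga20} on exact $C^*$-algebras whose primitive ideal spaces have no nonempty quasi-compact open subsets.
It was used by I.~and D.~Belti\c t\u a \cite{BB21} to prove that $C^*(G)$ is AF-embeddable when $G$ is a simply connected Lie group and $\Prim(G)$ is $T_1$.
It cannot apply to a group with a compact open subgroup.
The second is Schafhauser's theorem on algebras with faithful tracial states.
It yields embeddings into \emph{unital} simple AF-algebras, and the groups for which these exist were determined in \cite{FSW22}.
That class is small. For instance, a connected solvable group belongs to it only if it is abelian \cite{BB20}.

In this paper we consider embeddings into simple AF-algebras that need not be unital.
Our first main result reads as follows:
\emph{If $G$ is a second countable, amenable, unimodular, locally compact group, then $C^*(G)$ embeds into a simple AF-algebra, and the embedding preserves the Plancherel trace} (Corollary~\ref{rosenberg}).
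In particular $C^*(G)$ is quasi-diagonal, so every counterexample to the locally compact form of Rosenberg's conjecture is nonunimodular.
The same conclusion holds for $C^*_r(G)$ whenever $G$ is unimodular and has a closed normal subgroup of type~I with amenable quotient.
If that quotient is only assumed to have the Haagerup property, then a trace-preserving embedding exists exactly when $C^*_r(G)$ is exact and the group von Neumann algebra is injective (Theorem~\ref{unimodular}).

Our second main result assumes neither unimodularity nor amenability:
\emph{If $G$ is a second countable, connected, locally compact group, then $C^*(G)$ embeds into a simple AF-algebra if and only if the closed points of $\Prim(G)$ are dense} (Theorem~\ref{connected}).
In the theorem of \cite{BB21} one can therefore drop the hypothesis that $G$ is a simply connected Lie group, require the AF-algebra to be simple, and weaken the $T_1$ property to a condition that is also necessary.
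For simply connected solvable Lie groups that condition means that the closed coadjoint quasi-orbits fill a dense subset of $\fg^*$, and a single AF-algebra then serves for all such groups (Corollary~\ref{solvable}).

Both results rest on the following fact.
A separable $C^*$-algebra satisfying the Universal Coefficient Theorem (UCT) embeds into a simple AF-algebra if and only if it is exact and has a faithful, amenable, densely defined trace (Theorem~\ref{abstract}).
This is a case of the AF-embedding problem surveyed in \cite{Sch26}, and no hypothesis on ideals or quotients is needed.
The proof is a short reduction to Schafhauser's theorem, which does the hard analytic work.
The point is that, after tensoring with a UHF-algebra, any densely defined trace is bounded on some \emph{full} hereditary subalgebra, and fullness preserves the UCT.

We do not obtain a Lie algebraic criterion for embeddability into an arbitrary AF-algebra when $G$ is not unimodular.
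That property is strictly weaker than the one characterized here (Example~\ref{axb}), and partial results on it can be found in \cite{BB21,BB23}.

Section~\ref{prelim} collects facts on traces and on the UCT for group $C^*$-algebras.
The abstract embedding theorem is proved in Section~\ref{sec-abstract}.
It is applied to unimodular groups in Section~\ref{sec-unimodular} and to connected groups in Section~\ref{sec-connected}.
Section~\ref{sec-primitive} concerns the question, asked in \cite[\S 6]{BB21}, whether AF-embeddability of all primitive quotients implies AF-embeddability.
We show that it does for exact algebras with the UCT and a $T_1$ primitive ideal space, and that in general it does not (Theorem~\ref{counter}).

\section{Preliminaries}\label{prelim}

All groups are locally compact and second countable.
We write $\Kc$ for the compact operators on $\ell^2$, $\Qc$ for the universal UHF-algebra, and $\Rc$ for the hyperfinite ${\rm II}_1$-factor.
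A unique tracial state is denoted by $\tr$.
Our general references are \cite{Pe79} and \cite{Wi07}.

\subsection{Densely defined traces}

\begin{definition}\label{trace}
A \emph{trace} on a $C^*$-algebra $\Ac$ is a densely defined, lower semicontinuous weight $\tau$ with $\tau(x^*x)=\tau(xx^*)$ for all $x\in\Ac$.
Its \emph{kernel} is the ideal $\{x\mid \tau(x^*x)=0\}$, and $\tau$ is \emph{faithful} if this ideal is zero.
We call $\tau$ \emph{amenable} if its GNS representation $\pi_\tau$ generates an injective von Neumann algebra.
\end{definition}

Every trace on a nuclear $C^*$-algebra is amenable.
For tracial states on exact $C^*$-algebras, Definition~\ref{trace} agrees with the usual definition by matrix approximations; see \cite[Ch.~3--4]{Br06} and \cite[Introduction]{Sch20}.

A trace is finite on the Pedersen ideal, hence on $(a-\varepsilon)_+$ for all $a\ge 0$ and $\varepsilon>0$.
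It therefore restricts to a trace on any $C^*$-subalgebra.
Amenability passes to the restriction.
Indeed, $\tau$ induces a faithful normal trace on $\pi_\tau(\Ac)''$ that is semifinite on the weak closure of the subalgebra, so this closure is the range of a conditional expectation defined on a corner of $\pi_\tau(\Ac)''$.

\begin{lemma}\label{morita}
Let $\Bc$ be a full hereditary subalgebra of a separable $C^*$-algebra $\Ac$.
\begin{enumerate}[\rm(i)]
\item Restriction is a bijection from the traces on $\Ac$ onto the traces on $\Bc$.
\item There is an isomorphism $\Ac\otimes\Kc\to\Bc\otimes\Kc$ that carries $\tau\otimes\Tr$ to $\tau\vert_\Bc\otimes\Tr$ for every trace $\tau$ on $\Ac$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (i) is the Morita invariance of traces \cite{CZ83}.

For (ii), let $\mathcal L\subseteq M_2(\Ac)$ be the hereditary subalgebra generated by $\Ac\oplus\Bc$.
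Then $\Ac$ and $\Bc$ are complementary full corners of $\mathcal L$.
By \cite[\S 2]{Br77}, some partial isometry in the multiplier algebra of $\mathcal L\otimes\Kc$ conjugates $\Ac\otimes\Kc$ onto $\Bc\otimes\Kc$.
This conjugation preserves the trace that $\tau$ induces on $\mathcal L\otimes\Kc$.
\end{proof}

\begin{lemma}\label{sum}
Let $\tau_1,\tau_2,\dots$ be amenable traces on a separable $C^*$-algebra $\Ac$ whose kernels have zero intersection.
Then $\Ac$ has a faithful amenable trace.
\end{lemma}

\begin{proof}
Let $h\in\Ac$ be strictly positive and set $a_n:=(h-1/n)_+$.
Choose $c_k>0$ with $c_k\tau_k(a_n)\le 2^{-k}$ for all $n\le k$.
The weight $\tau:=\sum_k c_k\tau_k$ is tracial, lower semicontinuous and faithful.
It is finite on every $a_n$, so the closure of its ideal of definition contains $h$.
Hence $\tau$ is a trace.

The map $x\mapsto(c_k^{1/2}x)_k$ embeds $\pi_\tau$ into $\bigoplus_k\pi_{\tau_k}$.
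Therefore $\pi_\tau(\Ac)''$ is a direct sum of direct summands of the algebras $\pi_{\tau_k}(\Ac)''$, and so it is injective.
\end{proof}

\begin{remark}\label{dual}
Let an abelian group $A$ act on a separable $C^*$-algebra $\Cc$.
We need three standard facts from duality theory; see \cite[\S 7.9]{Pe79} and \cite[Ch.~X]{Ta03}.
\begin{enumerate}[\rm(a)]
\item One has $(\Cc\rtimes A)\rtimes\widehat A\simeq\Cc\otimes\Kc(L^2(A))$. The bidual action is the tensor product of the given action with an inner one.
\item The map $\Jc\mapsto\Jc\rtimes A$ is an order isomorphism from the $A$-invariant ideals of $\Cc$ onto the $\widehat A$-invariant ideals of $\Cc\rtimes A$.
\item An $A$-invariant trace $\sigma$ on $\Cc$ has a dual trace on $\Cc\rtimes A$, which is $\widehat A$-invariant. For an invariant ideal $\Jc$, the dual trace is nonzero on $\Jc\rtimes A$ if $\sigma$ is nonzero on $\Jc$.
\end{enumerate}
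\end{remark}

\subsection{The UCT for group $C^*$-algebras}

For amenable groups the next lemma is due to Tu \cite{Tu99}.
The general case is a combination of known results.

\begin{lemma}\label{uct}
Let $M$ be a closed normal subgroup of type~I of a group $G$, and assume that $G/M$ has the Haagerup property.
Then $C^*(G)$ and $C^*_r(G)$ satisfy the UCT.
They are nuclear if $G/M$ is amenable.
\end{lemma}

\begin{proof}
The algebra $C^*(G)$ is a twisted crossed product of $C^*(M)$ by $G/M$, and $C_r^*(G)$ is a reduced twisted crossed product of $C^*_r(M)$ by $G/M$ \cite{Gr78,KW99}.
By \cite{Ec94}, they are Morita equivalent to an ordinary full, respectively reduced, crossed product of a separable type~I algebra $\Dc$ by $G/M$.
This gives the assertion on nuclearity.

For every compact subgroup $H\subseteq G/M$, the algebra $\Dc\rtimes H$ is of type~I \cite{Ta67}, and hence satisfies the UCT.
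By \cite[\S 9]{MN06}, the derived crossed product of $\Dc$ by $G/M$ then satisfies the UCT.
Since $G/M$ has the Haagerup property, the derived crossed product is $KK$-equivalent to the full and to the reduced one, by \cite{HK01} and \cite[\S 8]{MN06}.
\end{proof}

\begin{lemma}\label{commutator}
If $G$ is a connected group, then $M:=\overline{[G,G]}$ is of type~I.
\end{lemma}

\begin{proof}
Let $\pi$ be a factor representation of $M$.
Every neighbourhood of the identity in $G$ contains a compact normal subgroup $H$ for which $G/H$ is a Lie group.
If $H$ is small enough, then the projection onto the vectors fixed by $M\cap H$ is nonzero.
That projection is central, so $\pi$ factors through $MH/H=\overline{[G/H,G/H]}$.
We may thus assume that $G$ is a Lie group.

The commutator subgroup of the universal cover of $G$ is of type~I \cite{Di69}.
Its image in $M$ is dense, so it generates the factor $\pi(M)''$, which is therefore of type~I.
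\end{proof}

\section{Subalgebras of simple AF-algebras}\label{sec-abstract}

This section is devoted to the following result.

\begin{theorem}\label{abstract}
Let $\Ac$ be a nonzero separable $C^*$-algebra that satisfies the UCT.
Then $\Ac$ embeds into a simple AF-algebra if and only if it is exact and has a faithful amenable trace.
More precisely:
\begin{enumerate}[\rm(i)]
\item\label{abs1} If $\Ac$ is exact and $\tau$ is a faithful amenable trace on $\Ac$, then there are a unital simple AF-algebra $\Fc$ with a unique tracial state, a constant $c>0$, and an embedding $\varphi\colon\Ac\to\Fc\otimes\Kc$ with $c\,(\tr\otimes\Tr)\circ\varphi=\tau$.
\item\label{abs2} If in addition $\dim_\QQ K_0(\Ac)\otimes\QQ\le1$, then one can take $\Fc=\Qc$.
\item\label{abs3} Every $C^*$-subalgebra of a simple AF-algebra $\Fc$ is exact and has a faithful amenable trace. In fact $\Fc$ has a nonzero trace, and every such trace restricts to a faithful amenable one.
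\end{enumerate}
\end{theorem}

We use two results of Schafhauser \cite[Th.~A, Cor.~5.4]{Sch20}.
Let $\Bc$ be a separable exact $C^*$-algebra that satisfies the UCT and has a faithful amenable tracial state.
Then $\Bc$ has a trace-preserving embedding into a unital simple AF-algebra with a unique tracial state.
If $\Bc$ is unital and the tracial state takes only rational values on $K_0(\Bc)$, then that AF-algebra can be taken to be $\Qc$.

The next lemma brings us into this situation.
Passing to a hereditary subalgebra on which traces are bounded is a familiar step for simple $C^*$-algebras.
For a nonsimple algebra such a subalgebra is usually not full, and it is not known whether the UCT passes to ideals.
The tensor factor $\Qc$ removes this difficulty.

\begin{lemma}\label{bounded}
Let $\tau$ be a faithful trace on a separable $C^*$-algebra $\Ac$.
Then $\Ac\otimes\Qc$ has a full hereditary subalgebra $\Bc$ on which the faithful trace $\tau\otimes\tr$ is bounded.
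If $\tau$ is amenable, then so is $(\tau\otimes\tr)\vert_\Bc$.
\end{lemma}

\begin{proof}
We regard $\Ac\otimes\Qc$ as a weakly dense subalgebra of $\mathcal M:=\pi_\tau(\Ac)''\mathbin{\overline\otimes}\Rc$.
The product trace on $\mathcal M$ is faithful and normal, and it restricts to $\tau\otimes\tr$.

Let $h\in\Ac$ be a strictly positive contraction, and set $a_n:=(h-1/n)_+$.
By functional calculus, $a_n^{1/k}\le 2n\,a_{2n}$ for all $k\ge1$.
Hence
$$d_n:=\sup_{k\ge1}\tau(a_n^{1/k})\le 2n\,\tau(a_{2n})<\infty .$$
Choose mutually orthogonal nonzero projections $q_n\in\Qc$ with $d_n\tr(q_n)\le2^{-n}$, and define
$$b:=\sum_{n\ge1}2^{-n}a_n\otimes q_n,\qquad \Bc:=\overline{b(\Ac\otimes\Qc)b}.$$

The ideal generated by $b$ contains every $a_n\otimes q_n$.
Since $\Qc$ is simple, it contains every $a_n\otimes1$, and so it contains $h\otimes 1$.
Thus $\Bc$ is full.

The elements $b^{1/k}$ form an approximate unit of $\Bc$.
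The summands of $b$ are orthogonal, so lower semicontinuity gives
$$(\tau\otimes\tr)(b^{1/k})\le\sum_{n\ge1} d_n\tr(q_n)\le1 .$$
Thus the trace is bounded on $\Bc$.

Finally, the GNS representation of this bounded trace generates a copy of $e\mathcal Me$, where $e$ is the support projection of $b$.
That corner is injective if $\pi_\tau(\Ac)''$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{abstract}]
\eqref{abs1}
Let $\Bc$ be as in Lemma~\ref{bounded}, and let $\sigma:=(\tau\otimes\tr)\vert_\Bc$.
Since $\Ac$ is $KK$-equivalent to a commutative algebra, $\Ac\otimes\Qc$ satisfies the UCT.
So does $\Bc$, which is Morita equivalent to it.
Moreover $\Bc$ is separable and exact, and $\sigma/\Vert\sigma\Vert$ is a faithful amenable tracial state.

Schafhauser's theorem gives an embedding $\psi\colon\Bc\to\Fc$ with $\Vert\sigma\Vert\tr\circ\psi=\sigma$, where $\Fc$ is as in the statement.
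We define $\varphi$ as the composition
\begin{equation}\label{comp}
\Ac\longrightarrow\Ac\otimes\Qc\otimes\Kc\simeq\Bc\otimes\Kc\xrightarrow{\ \psi\otimes{\rm id}\ }\Fc\otimes\Kc .
\end{equation}
Here the first map is $a\mapsto a\otimes1\otimes e_{11}$, and the isomorphism is that of Lemma~\ref{morita}(ii).
The first two maps preserve the traces, so the assertion holds with $c=\Vert\sigma\Vert$.

\eqref{abs2}
Since $K_0(\Bc)\simeq K_0(\Ac)\otimes\QQ$, there is $c>\Vert\sigma\Vert$ such that $\sigma/c$ takes rational values on $K_0(\Bc)$.
Adjoin a new unit to $\Bc$, and extend $\sigma/c$ to a tracial state.
The extension is amenable and rational on $K_0$.
It is faithful because $\Vert\sigma/c\Vert<1$.
Hence there is an embedding $\psi\colon\Bc\to\Qc$ with $c\tr\circ\psi=\sigma$, which we insert into \eqref{comp}.

\eqref{abs3}
A nonzero unital corner of $\Fc$ has a tracial state.
By Lemma~\ref{morita}(i), it extends to a trace on $\Fc$.
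Every nonzero trace on $\Fc$ is faithful and amenable, because $\Fc$ is simple and nuclear.
These properties pass to restrictions, and exactness passes to subalgebras.
\end{proof}

\section{Unimodular groups}\label{sec-unimodular}

We denote by $\tau_G$ the Plancherel weight of a group $G$.
It is faithful and lower semicontinuous on $C^*_r(G)$, and it satisfies $\tau_G(f^**f)=\Vert f\Vert_2^2$ for $f\in C_c(G)$.
Its GNS representation is the regular one, which generates the group von Neumann algebra $L(G)$.
The weight $\tau_G$ is a trace if and only if $G$ is unimodular \cite[\S 7.2]{Pe79}.
We use the same symbol for its pull-back to $C^*(G)$.

An embedding of $C^*(G)$ or $C^*_r(G)$ into a simple AF-algebra will be called a \emph{Plancherel embedding} if some trace on the AF-algebra restricts to $\tau_G$.

\begin{theorem}\label{unimodular}
Let $G$ be a unimodular group with a closed normal subgroup $M$ of type~I such that $G/M$ has the Haagerup property.
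Then the following assertions are equivalent:
\begin{enumerate}[\rm(i)]
\item $C^*_r(G)$ has a Plancherel embedding into a simple AF-algebra.
\item $C^*_r(G)$ is exact and $L(G)$ is injective.
\end{enumerate}
Both assertions hold if $G/M$ is amenable.
\end{theorem}

\begin{proof}
By Lemma~\ref{uct}, $C^*_r(G)$ satisfies the UCT.
The trace $\tau_G$ is faithful, and it is amenable exactly when $L(G)$ is injective.
The equivalence therefore follows from Theorem~\ref{abstract}\eqref{abs1} and~\eqref{abs3}.
If $G/M$ is amenable, then $C^*_r(G)$ is nuclear by Lemma~\ref{uct}, so (ii) holds.
\end{proof}

\begin{corollary}\label{rosenberg}
For an arbitrary group $G$, the algebra $C^*(G)$ has a Plancherel embedding into a simple AF-algebra if and only if $G$ is amenable and unimodular.
In particular, the $C^*$-algebra of every amenable unimodular group is AF-embeddable and quasi-diagonal.
\end{corollary}

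\begin{proof}
If $G$ is amenable and unimodular, apply Theorem~\ref{unimodular} with $M=\{1\}$.

Conversely, if a Plancherel embedding exists, then $\tau_G$ is a faithful trace on $C^*(G)$.
Since it is a trace, $G$ is unimodular.
Since it is faithful, $C^*(G)=C^*_r(G)$, so $G$ is amenable.
\end{proof}

\begin{corollary}\label{paterson}
Let $G$ be a unimodular group with identity component $G_0$.
If $G$ is of type~I, or if $G/G_0$ is amenable, then $C^*_r(G)$ has a Plancherel embedding into a simple AF-algebra.
\end{corollary}

\begin{proof}
In the first case take $M=G$.
In the second case take $M=\overline{[G_0,G_0]}$.
This subgroup is normal in $G$, it is of type~I by Lemma~\ref{commutator}, and $G/M$ is amenable.
\end{proof}

\begin{example}[Totally disconnected groups]
Let $G=(\QQ_p\times\QQ_p)\rtimes\ZZ$, where the generator of $\ZZ$ acts by $(x,y)\mapsto(px,p^{-1}y)$.
Corollary~\ref{rosenberg} applies to $G$, but neither of the two earlier methods does.
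A compact open subgroup gives a nonzero projection in $C^*(G)$, and hence a nonempty quasi-compact open subset of $\Prim(G)$.
Furthermore, every element of the two copies of $\QQ_p$ has conjugates tending to the identity.
Hence every tracial state factors through $C^*(\ZZ)$ and is not faithful.

Corollary~\ref{rosenberg} also covers all groups of polynomial growth, since these are amenable and unimodular.
Corollary~\ref{paterson} covers the unimodular linear algebraic groups over local fields of characteristic zero, since these are of type~I \cite{BE21}.
\end{example}

\begin{example}[A nonnuclear group $C^*$-algebra]
Let $G=\RR^2\rtimes\SL_2(\ZZ)$ and $M=\RR^2$.
The algebra $C^*_r(G)=C_0(\RR^2)\rtimes_r\SL_2(\ZZ)$ is exact.
It is not nuclear, since it maps onto $C^*_r(\SL_2(\ZZ))$.
The space $\RR^2\setminus\{0\}$ is the quotient of $\SL_2(\RR)$ by an amenable subgroup, so $\SL_2(\ZZ)$ acts amenably on it and $L(G)$ is injective.
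By Theorem~\ref{unimodular}, $C^*_r(G)$ embeds into a simple AF-algebra.
\end{example}

\section{Connected groups with dense sets of closed points}\label{sec-connected}

We now drop the unimodularity hypothesis and assume instead that $G$ is connected.

\begin{theorem}\label{connected}
Let $G$ be a connected group, and let $\Ac$ be either $C^*(G)$ or $C^*_r(G)$.
Then the following assertions are equivalent:
\begin{enumerate}[\rm(i)]
\item\label{con1} $\Ac$ embeds into a simple AF-algebra.
\item\label{con2} $\Ac$ has a faithful trace.
\item\label{con3} The closed points of $\Prim(\Ac)$ are dense.
\end{enumerate}
\end{theorem}

We record two consequences before turning to the proof.

\begin{corollary}\label{T1}
If $G$ is a connected group and $\Prim(G)$ is $T_1$, then $C^*(G)$ and $C^*_r(G)$ embed into simple AF-algebras.
\end{corollary}

\begin{proof}
Condition \eqref{con3} of Theorem~\ref{connected} holds for both algebras.
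\end{proof}

Recall that a coadjoint \emph{quasi-orbit} is an equivalence class of points of $\fg^*$, two points being equivalent when their orbits have the same closure.

\begin{corollary}\label{solvable}
Let $G$ be a connected and simply connected solvable Lie group with Lie algebra $\fg$.
Then the following assertions are equivalent:
\begin{enumerate}[\rm(i)]
\item $C^*(G)$ embeds into a simple AF-algebra.
\item $C^*(G)$ embeds into $\Qc\otimes\Kc$.
\item The union of the closed coadjoint quasi-orbits is dense in $\fg^*$.
\end{enumerate}
They hold whenever $G$ is unimodular.
\end{corollary}

\begin{proof}
By the Connes--Thom isomorphism \cite{Co81}, $K_0(C^*(G))$ is $\ZZ$ or $0$.
Thus (i) and (ii) are equivalent by Lemma~\ref{uct} and Theorem~\ref{abstract}.
They hold for unimodular $G$ by Corollary~\ref{rosenberg}.

Let $N:=[G,G]$, with Lie algebra $\fn$, and identify $\widehat N$ with $\fn^*/N$ as a topological space \cite{Br73}.
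Puk\'anszky's correspondence \cite{Pu73} assigns a quasi-orbit $\Omega(\Pc)$ to each $\Pc\in\Prim(G)$, and every quasi-orbit occurs.
If a representation has kernel $\Pc$, then the spectrum of its restriction to $N$ is the closure of the image of $\Omega(\Pc)$ in $\fn^*/N$.
Moreover, $\Pc$ is maximal if and only if $\Omega(\Pc)$ is closed \cite[Th.~1]{Pu78}.

Let $Y$ be the union of the closed quasi-orbits, and let $\Jc$ be the intersection of the maximal ideals of $C^*(G)$.
The ideal $\Jc$ is invariant under the dual action of $\widehat{G/N}$.
By Remark~\ref{dual}(b) and \cite{Ec94}, it is zero if and only if its restriction to $C^*(N)$ is zero.
This happens if and only if the image of $Y$ in $\fn^*$ is dense.

Translations by elements of $\fn^\perp$ commute with the coadjoint action, so $Y+\fn^\perp=Y$.
Therefore $\Jc=0$ if and only if $Y$ is dense in $\fg^*$.
Theorem~\ref{connected} now shows that (i) and (iii) are equivalent.
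\end{proof}

The proof of Theorem~\ref{connected} requires the following proposition.
For groups with cocompact radical it is contained in Puk\'anszky's work on generalized CCR representations \cite{Pu78}, and closely related results for general Lie groups are due to Charbonnel \cite{Ch90}.
We give a proof for arbitrary connected groups.

\begin{proposition}\label{maximal}
Let $G$ be a connected group and $\Pc\in\Prim(G)$.
Then $C^*(G)/\Pc$ has a faithful trace if and only if $\Pc$ is a maximal ideal.
\end{proposition}

\begin{proof}
Every irreducible representation of $G$ factors through a Lie quotient, by the argument in Lemma~\ref{commutator}.
Passing to the universal cover of that quotient does not change the image of the group $C^*$-algebra.
So we may assume that $G$ is a simply connected Lie group.
Set $\Bc:=C^*(G)/\Pc$ and $L:=[G,G]$.
We use the following results.
\begin{enumerate}[\rm(A)]
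\item The algebra $\Bc$ has a smallest nonzero ideal $\Ic$, and $\Ic$ is stably isomorphic to $\CC$ or to a simple noncommutative torus \cite[Th.~2]{Po83}.
A simple noncommutative torus has a unique tracial state \cite[Th.~1.9]{Ph06}.
Hence $\Ic$ has exactly one nonzero trace, up to a scalar.
\item There are a closed subgroup $K$ with $L\subseteq K\subseteq G$ and a representation $\rho$ of $K$ such that $\rho\vert_L$ is irreducible and $\Pc=\Ker\Ind_K^G\rho$.
Moreover, $G$ is a closed subgroup of a connected Lie group $\widetilde G$ such that $[\widetilde G,\widetilde G]=L$ and all $\widetilde G$-orbits in $\widehat L$ are locally closed.
See \cite[\S 1]{Pu74}.
\end{enumerate}
If $\Pc$ is maximal, then $\Bc=\Ic$ has a faithful trace by (A).
For the converse, let $\tau$ be a faithful trace on $\Bc$.

\emph{Step 1: A homogeneous subset of $\Prim(K)$.}
The abelian group $H:=\widetilde G/L\times\widehat{K/L}$ acts continuously on $\Prim(K)$, by conjugation and by multiplication with characters.
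Let $\Omega\subseteq\widehat L$ be the $\widetilde G$-orbit of $\rho\vert_L$.
It is locally closed, and hence a Hausdorff homogeneous space.
Since $\widetilde G/L$ is abelian, $K$ fixes $\Omega$ pointwise.

Consider the subquotient of $C^*(K)$ determined by $\Omega$.
Each of its irreducible representations restricts on $L$ to a multiple of a single point of $\Omega$.
By Mackey's theory, it is then equivalent to $(g\cdot\rho)\otimes\chi$ for some $g\in\widetilde G$ and $\chi\in\widehat{K/L}$.
Thus the subquotient is liminary, and its spectrum is the locally closed orbit $X:=H\cdot\rho$.
By \cite[Th.~6.2]{Wi07}, $X$ is homeomorphic to $H/H_\rho$, where $H_\rho$ is the stabilizer of $\rho$.
The subquotient has a nonzero ideal of continuous trace, and the translates of the spectrum of that ideal cover the Hausdorff space $X$.
Hence the subquotient itself has continuous trace.

Let $Y$ be the closure of $G\cdot\rho$ in $\Prim(K)$, and let $\Cc$ be the corresponding quotient of $C^*(K)$.
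The set $\Oc:=Y\cap X$ is open and dense in $Y$.
It equals $H_1\cdot\rho$, where $H_1$ is the closure of $(G/L)H_\rho$ in $H$.
In particular $Y$ is $H_1$-invariant, and every $G$-orbit in $\Oc$ is dense.
The ideal $\Cc_\Oc$ of $\Cc$ with spectrum $\Oc$ is therefore the smallest nonzero $G$-invariant ideal.
It has continuous trace, so its traces are the weights
$$b\mapsto\int_\Oc\Tr x(b)\,{\rm d}m(x),$$
where $m$ is a Radon measure on $\Oc$.
Such a trace is $G$-invariant if and only if $m$ is a multiple of the Haar measure of $\Oc\simeq H_1/H_\rho$.

\emph{Step 2: An invariant trace on $\Cc$.}
Set $A:=G/K$.
Since $A$ is amenable, $\Bc$ is the twisted crossed product of $\Cc$ by $A$ \cite{Gr78}.
By \cite{Ec94}, we may argue as if it were an ordinary crossed product $\Cc\rtimes A$, because the Morita equivalences involved respect ideals, traces and the actions.

The ideal $\Ic$ is invariant under all automorphisms of $\Bc$, so it is the smallest nonzero $\widehat A$-invariant ideal.
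By Remark~\ref{dual}(b), $\Ic=\Cc_\Oc\rtimes A$.
The Haar measure of $\Oc$ gives an invariant trace on $\Cc_\Oc$, whose dual is a nonzero $\widehat A$-invariant trace on $\Ic$.
By the uniqueness in (A), the trace $\tau\vert_\Ic$ is $\widehat A$-invariant.

Let $(e_n)$ be an increasing approximate unit of $\Ic$, and define
$$\tau_0(a):=\sup_n\tau(a^{1/2}e_na^{1/2})\qquad(a\in\Bc_+).$$
This is the smallest extension of $\tau\vert_\Ic$ to a lower semicontinuous tracial weight on $\Bc$.
It depends only on $\tau\vert_\Ic$, so it is $\widehat A$-invariant.
It is densely defined because $\tau_0\le\tau$.

We apply Remark~\ref{dual}(c) to $\tau_0$, and then Remark~\ref{dual}(a).
This gives a $G$-invariant trace $\sigma$ on $\Cc$ that is nonzero on $\Cc_\Oc$.
By Step~1, its restriction to $\Cc_\Oc$ is given by a Haar measure $m$.
Hence every positive element $b$ of the Pedersen ideal of $\Cc$ satisfies
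\begin{equation}\label{finite}
\int_\Oc\Tr x(b)\,{\rm d}m(x)\le\sigma(b)<\infty .
\end{equation}

\emph{Step 3: The set $\Oc$ is closed.}
Apply \eqref{finite} to a countable set of elements $b$ that is dense in $\Cc_+$.
It follows that $x(\Cc)$ consists of compact operators for almost every $x\in\Oc$.
So some point of $\Oc$ is closed in $Y$, and by homogeneity all points of $\Oc$ are closed.

Suppose that there is a point $z\in Y\setminus\Oc$.
Choose $b$ as in \eqref{finite} such that the open set $V:=\{y\in Y\mid\Vert b+y\Vert>1\}$ contains $z$.
Then $m(V\cap\Oc)<\infty$.
By continuity of the action, there are a compact neighbourhood $W$ of the identity in $H_1$ and a neighbourhood $V'$ of $z$ in $Y$ with $W\cdot V'\subseteq V$.
Choose $x_n\in V'\cap\Oc$ with $x_n\to z$.

The sequence $(x_n)$ leaves every compact subset of $\Oc$.
Otherwise, along a subsequence, $x_n=h_n\cdot x$ with $x\in\Oc$ and $h_n\to1$ in $H_1$.
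Then the constant sequence $x=h_n^{-1}\cdot x_n$ converges to $z$, which is impossible since $x$ is a closed point.

We may therefore assume that the sets $W\cdot x_n$ are mutually disjoint.
They lie in $V\cap\Oc$ and have the same positive measure, which contradicts $m(V\cap\Oc)<\infty$.

Thus $Y=\Oc$, so $\Cc=\Cc_\Oc$ and $\Bc=\Ic$.
Hence $\Bc$ is simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{connected}]
By Lemmas~\ref{uct} and~\ref{commutator}, $\Ac$ is nuclear and satisfies the UCT.
Hence \eqref{con1} and \eqref{con2} are equivalent by Theorem~\ref{abstract}.

\eqref{con3}$\Rightarrow$\eqref{con2}:
The space $\Prim(\Ac)$ is second countable, so there is a sequence of maximal ideals of $\Ac$ with zero intersection.
Each of them is the kernel of a trace, by Proposition~\ref{maximal}.
Now apply Lemma~\ref{sum}.

\eqref{con2}$\Rightarrow$\eqref{con3}:
Let $\Jc$ be a nonzero ideal of $\Ac$.
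We must find a maximal ideal that does not contain $\Jc$.

By Lemma~\ref{bounded}, some full hereditary subalgebra $\Bc\subseteq\Ac\otimes\Qc$ has a faithful tracial state.
Choose a nonzero positive element $b\in\Bc\cap(\Jc\otimes\Qc)$.
The positive tracial functionals of norm at most $1$ on $\Bc$ form a compact convex set.
By the Krein--Milman theorem, some extreme point $\sigma$ of this set satisfies $\sigma(b)>0$.
It is a factorial tracial state, so its kernel is a primitive ideal of the separable algebra $\Bc$.

By Lemma~\ref{morita}(i), $\sigma$ extends to a trace on $\Ac\otimes\Qc$.
The kernel of the extension is the corresponding primitive ideal, so it has the form $\Pc\otimes\Qc$ with $\Pc\in\Prim(\Ac)$ and $\Jc\not\subseteq\Pc$.
Restricting to $\Ac\otimes1$ gives a faithful trace on $\Ac/\Pc$.
By Proposition~\ref{maximal}, $\Pc$ is maximal.
\end{proof}

\begin{example}[Semidirect products $\RR^n\rtimes\RR$]\label{axb}
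Let $G_D:=\RR^n\rtimes\RR$, where $t\in\RR$ acts by ${\rm e}^{tD}$.
Write $\RR^n=V_-\oplus V_0\oplus V_+$ according to the signs of the real parts of the eigenvalues of $D$.
We claim that $C^*(G_D)$ embeds into a simple AF-algebra if and only if one of the following conditions holds:
\begin{enumerate}[\rm(a)]
\item $V_-\ne0$ and $V_+\ne0$;
\item $D\vert_{V_0}$ is not semisimple;
\item $V_-=V_+=0$.
\end{enumerate}

Indeed, if $\xi\in(\RR^n)^*$ is not a fixed point of the dual flow, then the coadjoint quasi-orbit of $(\xi,s)$ is the product of $\RR$ and the quasi-orbit of $\xi$ under that flow.
In cases (a) and (b), a generic trajectory tends to infinity in both directions, so it is closed.
If (c) holds and (b) fails, then every quasi-orbit of the flow is a torus.
In the remaining case, every trajectory outside $V_0^*$ accumulates on the proper invariant subspace $V_0^*$, so its quasi-orbit is not closed.
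The claim now follows from Corollary~\ref{solvable}.

For comparison, $C^*(G_D)$ is AF-embeddable unless $\RR^n=V_+$ or $\RR^n=V_-$ \cite[Th.~2.15]{BB18}.
So for $D={\rm diag}(1,0)$, the algebra $C^*(G_D)$ embeds into an AF-algebra but not into a simple one.
\end{example}

\section{AF-embeddability and primitive quotients}\label{sec-primitive}

Following \cite{BB21}, we say that a $C^*$-algebra is \emph{primitively AF-embeddable} if all its primitive quotients are AF-embeddable.
It is asked there whether this implies AF-embeddability.
The answer is positive for separable algebras of type~I by \cite{Sp88}, and for the $C^*$-algebras of simply connected solvable Lie groups by \cite{BB21}.
We first give another positive case.

\begin{proposition}\label{positive}
Let $\Ac$ be a nonzero, separable, exact, primitively AF-embeddable $C^*$-algebra that satisfies the UCT.
If the closed points of $\Prim(\Ac)$ are dense, in particular if $\Prim(\Ac)$ is $T_1$, then $\Ac$ embeds into a simple AF-algebra.
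\end{proposition}

\begin{proof}
Let $\Dc$ be a simple quotient of $\Ac$, embedded into an AF-algebra, and let $\Jc$ be the ideal that $\Dc$ generates there.
Choose $a\in\Dc_+$ and $\varepsilon>0$ with $(a-\varepsilon)_+\ne0$.
The element $(a-\varepsilon)_+$ generates $\Jc$ as an ideal.
Since $\Jc$ has an approximate unit of projections, this element also lies in the ideal generated by a single projection of $\Jc$.
Thus $\Jc$ contains a full projection, and so it has a simple quotient.

That quotient is an AF-algebra, and $\Dc$ embeds into it because $\Dc$ is simple and full in $\Jc$.
By Theorem~\ref{abstract}\eqref{abs3}, $\Dc$ has a faithful amenable trace.
The conclusion follows from Lemma~\ref{sum} and Theorem~\ref{abstract}\eqref{abs1}.
\end{proof}

The general question has a negative answer.
Our example combines the simple inductive limits of Dadarlat \cite{Da00} and N.~P.~Brown \cite{Br06} with the idea of building nonexact bundles that have exact fibres, which goes back to Kirchberg and Wassermann \cite{KW95}.

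\begin{theorem}\label{counter}
There is a separable, unital, residually finite-dimensional $C^*$-algebra $\Ec$ such that every primitive quotient of $\Ec$ is simple and AF-embeddable, while $\Ec$ is not exact.
In particular, $\Ec$ is not AF-embeddable.
\end{theorem}

\begin{proof}
\emph{Step 1: A subalgebra of a residually finite-dimensional AF-algebra.}
Let $\Dc$ be the unitization of $C_0((0,1])\otimes C^*_r(\FF_2)$.
By \cite{Oz03}, $\Dc$ is a unital subalgebra of an AF-algebra $\overline{\bigcup_k\Fc_k}$, where $(\Fc_k)$ is an increasing sequence of finite-dimensional unital subalgebras.
Set
$$\Fc:=\Big\{(x_k)\in\prod_k\Fc_k\ \Big\vert\ \lim_k x_k\text{ exists}\Big\},\qquad
\Cc:=\Big\{(x_k)\in\Fc\ \Big\vert\ \lim_k x_k\in\Dc\Big\}.$$
The eventually constant sequences are dense in $\Fc$, so $\Fc$ is an AF-algebra.
Choose unital representations $\sigma_n\colon\Fc\to M_{d_n}$ such that every member of a countable separating family occurs infinitely often among them.

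The algebra $\Cc$ maps onto $\Dc$, and hence onto $C^*_r(\FF_2)$.
Let $\tau_0$ be the pull-back to $\Cc$ of the canonical tracial state of $C^*_r(\FF_2)$.
Then $\pi_{\tau_0}(\Cc)''\simeq L(\FF_2)$.

\emph{Step 2: A simple AF-embeddable algebra.}
Choose integers $m_n\ge1$ with
$$c:=\prod_{n\ge1}\frac{m_n}{m_n+d_n}>0 .$$
Set $r_1:=1$ and $r_{n+1}:=r_n(m_n+d_n)$, and define unital embeddings
$$M_{r_n}(\Fc)\to M_{r_{n+1}}(\Fc),\qquad
x\mapsto{\rm diag}\big(\underbrace{x,\dots,x}_{m_n},\,({\rm id}\otimes\sigma_n)(x)\otimes1_\Fc\big).$$
They map $\Bc_n:=M_{r_n}(\Cc)$ into $\Bc_{n+1}$.
Hence $\Bc:=\varinjlim\Bc_n$ is a subalgebra of the AF-algebra $\varinjlim M_{r_n}(\Fc)$.

If $0\ne x\in\Bc_n$, then the image of $x$ at some later stage has a nonzero scalar diagonal block, so it is full at that stage.
Thus $\Bc$ is simple.
The tracial states $\tau_n:=\tr\otimes\tau_0$ on $\Bc_n$ satisfy
\begin{equation}\label{dominate}
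\tau_n\vert_{\Bc_1}\ge c\,\tau_0\qquad(n\ge1).
\end{equation}

\emph{Step 3: The algebra $\Ec$.}
By \cite{HT05}, $C^*_r(\FF_2)$ has a unital embedding into a quotient $\prod_j M_{l_j}/\bigoplus_j M_{l_j}$ for which the normalized traces converge to the canonical trace.

Let $S_n\subseteq\Bc_n$ be increasing finite sets containing $1$, whose union is a dense $*$-subalgebra of $\Bc$ over $\QQ+{\rm i}\QQ$.
Compose $\Bc_n\to M_{r_n}(C^*_r(\FF_2))$ with the amplification of the above embedding.
Lift the images of the elements of $S_n$, and select a coordinate with sufficiently large index.
This gives unital maps $\theta_n\colon S_n\to M_{k_n}$ that are linear, multiplicative, $*$-preserving and contractive on $S_n$ up to errors tending to zero, and that satisfy
$$\vert\tr\theta_n(x)-\tau_n(x)\vert<1/n\qquad(x\in S_n).$$
Together they define a unital $*$-homomorphism
$$\theta\colon\Bc\to\prod_n M_{k_n}\Big/\bigoplus_n M_{k_n},$$
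which is injective because $\Bc$ is simple.

Let $\Ec\subseteq\prod_n M_{k_n}$ be the preimage of $\theta(\Bc)$.
It is separable, unital and residually finite-dimensional.
Its primitive quotients are $\Bc$ and the algebras $M_{k_n}$, all of which are simple and AF-embeddable.

\emph{Step 4: Nonexactness.}
Let $\omega$ be a free ultrafilter, and set $\tau((x_n)):=\lim_\omega\tr(x_n)$ for $(x_n)\in\Ec$.
This tracial state is a limit of normalized traces of finite-dimensional representations, so it is amenable in the sense of matrix approximations.
If $\Ec$ were exact, then $\pi_\tau(\Ec)''$ would be injective, as recalled after Definition~\ref{trace}.

The state $\tau$ factors through $\Bc$.
Its restriction to $\Bc_1=\Cc$ would then be amenable in the sense of Definition~\ref{trace}.
By \eqref{dominate}, this restriction dominates $c\,\tau_0$.
So the von Neumann algebra of its GNS representation has $L(\FF_2)$ as a direct summand, and it is not injective.
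This contradiction shows that $\Ec$ is not exact.
\end{proof}

\end{document}
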